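\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Privately Solving Linear Programs by Clipping and Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hsu, Roth, Roughgarden, and Ullman showed that a private oracle for linear
minimization yields a private solver for linear programs, which approximately
satisfies all but a few constraints. We give a short proof of this theorem, with
the same oracle parameters and no more oracle calls. Our solver clips each
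multiplicative weight at $1$ and pads the program with copies of the constraint
$0\le 0$. Accuracy follows by adding up the weight lost to clipping, and privacy
follows because each weight is computed from its own constraint. No regret
theorem or property of Bregman projections is needed.
\end{abstract}

\section{Introduction}

In many linear programs (LPs), each constraint belongs to a person: it may say,
for instance, that this person must be covered by the facilities we open. A
differentially private solver has to conceal whether any one constraint is
present, so it cannot promise to satisfy them all. The central theorem of Hsu,
Roth, Roughgarden, and Ullman~\cite{HRRU14} says that it can approximately
satisfy almost all of them.

Their solver keeps a probability distribution on the constraints and repeatedly
asks an oracle for a point that does well on the averaged constraint. For
privacy, no constraint may have probability above $1/s$. This is enforced by a
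Bregman projection, which ties all the weights together through an implicitly
defined scaling factor. The work in the proof lies in showing that the projected
distributions have low regret, and that they move little when a constraint is
added. We show that both tasks can be avoided.

\subsection{Our Results and Techniques}

We reprove the accuracy and privacy guarantees of~\cite{HRRU14} for
\emph{high-sensitivity constraint private} LPs (Theorems~\ref{thm:acc}
and~\ref{thm:priv}). Together, they say the following.

\begin{quote}
Given a feasible LP of width $\rho$ with $m$ constraints, $36\rho^2\ln m/\alpha^2$
calls to an oracle with error $\alpha/3$ suffice to find a point that violates
fewer than $s$ constraints by more than $\alpha$. The solver is private if the
oracle is private for pairs of distributions that are bounded by $1/s$ and lie
within $\ell_1$ distance $2/s$.
\end{quote}

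The low-sensitivity solvers and lower bounds in that paper are separate results,
which we do not revisit. Our proof has two steps.

\begin{enumerate}
\item \textbf{Clip and pad.} Each weight is updated multiplicatively and clipped
at $1$, without reference to other weights. We also include $s$ \emph{null
constraints} $0\cdot x\le 0$ of weight $1$. The total weight is then at least
$s$, so dividing by it gives distributions with both properties the oracle needs.
\item \textbf{Count the overflow.} Credit each constraint with its final weight
plus everything it lost to clipping. The oracle's guarantee bounds the total
credit by $sB$, for an explicit $B$. A violated constraint earns more than $B$.
Hence there are fewer than $s$ of them.
\end{enumerate}

The accuracy proof uses only the bounds $u-u^2\le\ln(1+u)\le u$. The privacy proof
ends, as the original does, with the standard composition theorem.

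The argument also improves $\ln m$ to $\ln(m/s)$, and recovers both the set cover
bound of~\cite{HRRU14} and its recent strengthening in~\cite{ENNV26}
(Section~\ref{sec:cover}). Since the original statements name a particular
algorithm, Section~\ref{sec:dense} gives a direct proof for that algorithm too.
Nothing else depends on that section.

\subsection{Related Work}

The proof in~\cite{HRRU14} imports a regret theorem from Herbster and
Warmuth~\cite{HW01} and uses a stability lemma for projections from Hsu, Roth, and
Ullman~\cite{HRU13}. The projection there is lazy, meaning that projected weights
are not fed into the next update. Bun, Carmosino, and Sorrell~\cite{BCS20},
building on Barak, Hardt, and Kale~\cite{BHK09}, give an explicit regret proof for
lazy projection and apply it to private boosting. Ene, Nguyen, Nguyen, and
Vladu~\cite{ENNV26} redevelop the method for positive LPs. They work with an
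entropy-regularized maximum over the capped simplex, a formula for its gradient,
and a smoothness inequality. All of these arguments keep the implicit scaling
factor. Private rescaled perceptrons~\cite{KMMST24,ENNV25,CZ26} give guarantees of
a different kind, polynomial in the dimension.

Closest to our algorithm are MadaBoost, of Domingo and Watanabe~\cite{DW00}, and
especially SmoothBoost, of Servedio~\cite{Ser03}. From this work we take fixed
caps on individual weights, a fixed discount in each round, and the plan of
bounding one sum both by rounds and by examples. SmoothBoost halts when its total
weight gets small, a test that depends on the data. Our null constraints make the
test unnecessary. They are a form of the familiar device of keeping the
denominator of a private average large (see, e.g.,~\cite{CZ26}). Linear updates,
analyzed through $\ln(1+u)\ge u-u^2$, are standard~\cite{CMS07,AHK12}. What we add
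is the padding and the overflow count, which together give the theorem
of~\cite{HRRU14} with no loss in its parameters.

\section{Differential Privacy Preliminaries}

\begin{definition}[\cite{DMNS06}]
A randomized algorithm $\cM$ is \emph{$(\epsilon,\delta)$-private} if
$\Pr[\cM(D)\in E]\le e^\epsilon\Pr[\cM(D')\in E]+\delta$ for all neighboring
inputs $D,D'$ and all events $E$. We omit $\delta$ when it is zero.
\end{definition}

\begin{theorem}[Composition~\cite{DRV10}, in the form given by~\cite{BS16}]
\label{thm:comp}
For every $\delta\in(0,1)$, an adaptive composition of $T$ mechanisms, each
$\epsilon'$-private, is
$\bigl(T\epsilon'^2/2+\epsilon'\sqrt{2T\ln(1/\delta)},\,\delta\bigr)$-private.
\end{theorem}

The next tool is needed only for the set cover application.

\begin{theorem}[Exponential mechanism~\cite{MT07}]\label{thm:exp}
Let $Q(1),\dots,Q(d)$ be scores, each changing by at most $\Delta$ between
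neighboring inputs. Sampling $j$ with probability proportional to
$\exp(\epsilon'Q(j)/(2\Delta))$ is $\epsilon'$-private. With probability at least
$1-\gamma$, the sampled score is within $(2\Delta/\epsilon')\ln(d/\gamma)$ of the
largest.
\end{theorem}

\section{Constraint Private LPs}

Fix a public nonempty convex set $\cK\subseteq\RR^d$ and a public \emph{width}
$\rho>0$. An \emph{instance} is a list of constraints $A_ix\le b_i$, for
$i=1,\dots,m$, whose violations
\[
  g_i(x)=A_ix-b_i
\]
satisfy $|g_i(x)|\le\rho$ on $\cK$. It is \emph{feasible} if some point of $\cK$
satisfies every constraint. As in~\cite{HRRU14}, an objective is handled by
including $c^\top x=\OPT$ in the definition of $\cK$.

\begin{definition}
Two instances are \emph{neighbors} if one is the other with one constraint added.
A solver is \emph{$(\epsilon,\delta)$-constraint private} if it is
$(\epsilon,\delta)$-private for this relation.
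\end{definition}

The requirements on the oracle are those of~\cite{HRRU14}.

\begin{definition}\label{def:oracle}
An \emph{oracle} takes an instance and a distribution $y$ on its constraints, and
returns a random point $x\in\cK$. It is \emph{$(\alpha,\gamma)$-approximate} if,
with probability at least $1-\gamma$,
\[
  \sum_i y_iA_ix\le\inf_{x'\in\cK}\sum_i y_iA_ix'+\alpha .
\]
It is \emph{$\epsilon'$-private at density $s$} if it is $\epsilon'$-private for
pairs of inputs whose instances are neighbors and whose distributions satisfy
\begin{equation}\label{eq:close}
  \|y\|_\infty\le 1/s,\qquad \|y'\|_\infty\le 1/s,\qquad \|y-y'\|_1\le 2/s .
\end{equation}
Here an absent constraint has probability $0$.
\end{definition}

Throughout, $M$ is a public upper bound on the number of constraints given to the
solver, and $s$ is an integer with $1\le s\le M$. (For larger $s$, any fixed point
of $\cK$ will do.) For accuracy alone one may take $M=m$. For privacy, neighboring
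runs must share their parameters, a point left implicit in~\cite{HRRU14}.

\subsection{Solving LPs with Clipped Multiplicative Weights}

Algorithm~\ref{alg:clip} raises the weight of a constraint when its violation
exceeds the oracle's error $\alpha/3$, and lowers it when the violation is
smaller. If $\alpha\ge\rho$, every point of $\cK$ is accurate enough and the
solver can ignore its input. We therefore assume $0<\alpha<\rho$. Then
$\eta\rho\le1/6$, so all weights stay in $(0,1]$. Apart from the oracle call, a
round takes $O(md+s)$ arithmetic operations.

\begin{algorithm}[ht]
\begin{algorithmic}
\STATE Set $\eta=\alpha/(6\rho^2)$, $\kappa=\eta\alpha/3$, and $w_i^1=s/M$ for
  $i=1,\dots,m$.
\STATE Pad the instance by placing $s$ null constraints $0\cdot x\le0$ at the front.
\FOR{$t=1,\dots,T$}
  \STATE Let $W^t=s+\sum_{i=1}^m w_i^t$ and
    $y^t=(1,\dots,1,w_1^t,\dots,w_m^t)/W^t$.
  \STATE Let $x^t$ be the oracle's answer on the padded instance and $y^t$.
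  \STATE For $i=1,\dots,m$, let $r_i^t=\dfrac{1+\eta g_i(x^t)}{1+\kappa}$ and
    $w_i^{t+1}=\min\{1,\,w_i^tr_i^t\}$.
\ENDFOR
\STATE Return $\bar x=\frac1T\sum_{t=1}^Tx^t$.
\end{algorithmic}
\caption{LP feasibility with clipped multiplicative weights}
\label{alg:clip}
\end{algorithm}

\begin{theorem}[Accuracy]\label{thm:acc}
Let $\beta\in(0,1)$, and let $T\ge36\rho^2\ln(M/s)/\alpha^2$ be a positive
integer. Run Algorithm~\ref{alg:clip} on a feasible instance with an
$(\alpha/3,\beta/T)$-approximate oracle. Then $\bar x\in\cK$, and with probability
at least $1-\beta$, fewer than $s$ constraints have $A_i\bar x>b_i+\alpha$.
\end{theorem}

\begin{proof}
Convexity gives $\bar x\in\cK$. With probability at least $1-\beta$ all $T$ oracle
calls succeed; assume they do. Our parameters satisfy
\[
  \eta\alpha=3\kappa,\qquad \eta^2\rho^2=\kappa/2,\qquad \ln(M/s)\le\kappa T/2 .
\]
For $i=1,\dots,m$, let $o_i^t=w_i^tr_i^t-w_i^{t+1}\ge0$ be the \emph{overflow} of
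constraint $i$ in round $t$, and define its \emph{credit}
\[
  H_i\;=\;w_i^{T+1}+\sum_t o_i^t\;=\;\frac sM+\sum_t w_i^t(r_i^t-1).
\]

\emph{The total credit is at most $s(1+\kappa T)$.} The instance is feasible and
null constraints have violation $0$, so the oracle guarantees
$\sum_iw_i^tg_i(x^t)\le(\alpha/3)(s+\sum_iw_i^t)$. Therefore
\[
  \sum_iw_i^t(r_i^t-1)
  =\frac{\eta}{1+\kappa}\sum_iw_i^t\Bigl(g_i(x^t)-\frac\alpha3\Bigr)\le s\kappa .
\]
Summing over $t$ and using $m\le M$ gives $\sum_iH_i\le s(1+\kappa T)$.

\emph{A constraint with $g_i(\bar x)>\alpha$ has credit above $1+\kappa T$.}
Overflow is positive only when $w_i^{t+1}=1$, so in every round
$w_i^tr_i^t=w_i^{t+1}(1+o_i^t)$. Multiply these identities over $t$ and use
$z\le e^{z-1}$:
\[
  \frac sM\prod_tr_i^t\;=\;w_i^{T+1}\prod_t(1+o_i^t)\;\le\;e^{H_i-1}.
\]
Now take logarithms. Since $\ln(1+u)\ge u-u^2$ for $|u|\le1/2$, and
$\ln(1+\kappa)\le\kappa$,
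\begin{align*}
  H_i-1&\ge\sum_t\bigl(\eta g_i(x^t)-\eta^2g_i(x^t)^2-\kappa\bigr)-\ln(M/s)\\
       &>T\,(3\kappa-\kappa/2-\kappa)-\kappa T/2\;=\;\kappa T,
\end{align*}
where the second line uses $\sum_tg_i(x^t)=Tg_i(\bar x)>T\alpha$.

Credits are nonnegative, so fewer than $s$ constraints have $g_i(\bar x)>\alpha$.
\end{proof}

\subsection{Proving Constraint Privacy}

Privacy holds on all instances, feasible or not.

\begin{theorem}[Privacy]\label{thm:priv}
If the oracle is $\epsilon'$-private at density $s$, then the output of
Algorithm~\ref{alg:clip} is a function of $T$ adaptively composed
$\epsilon'$-private mechanisms. In particular, for $\delta\in(0,1)$ and
$0<\epsilon\le8\ln(1/\delta)$, the algorithm is $(\epsilon,\delta)$-constraint
private when\footnote{No upper limit on $\epsilon$ is written in~\cite{HRRU14},
but the composition rule invoked there requires one. Theorem~\ref{thm:comp} gives
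the guarantee for arbitrary $\epsilon'$.}
\[
  \epsilon'=\frac{\epsilon}{\sqrt{8T\ln(1/\delta)}} .
\]
\end{theorem}

\begin{proof}
Fix two neighboring instances and the answers $x^1,\dots,x^{t-1}$. The padded
instances are also neighbors. A constraint's weight is determined by that
constraint and these answers, so shared constraints have the same weights in both
runs. Let $y$ and $y'$ be the distributions in round $t$ for the smaller and the
larger instance. Weights are at most $1$ and total at least $s$, so
$\|y\|_\infty,\|y'\|_\infty\le1/s$. Moreover $y'=(1-\lambda)y+\lambda\mathbf e$,
where $\mathbf e$ is the point mass on the added constraint and $\lambda\le1/s$ is
its probability. Hence $\|y-y'\|_1=2\lambda\le2/s$.

Thus~\eqref{eq:close} holds, and $x^t$ is $\epsilon'$-private given the earlier
answers. The output is the average of the answers. For the stated $\epsilon'$,
Theorem~\ref{thm:comp} gives privacy parameter
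$\epsilon^2/(16\ln(1/\delta))+\epsilon/2\le\epsilon$.
\end{proof}

This completes the proof of the main theorem.

\subsection{Application to Fractional Set Cover}\label{sec:cover}

There are $d$ sets with public costs $c_j>0$, and person $i$ contributes the
constraint $a_i\cdot x\ge1$, where $a_i\in\{0,1\}^d$. Following~\cite{HRRU14}, we
treat the target cost $\OPT\ge\min_jc_j$ as public and take
$\cK=\{x\ge0:c^\top x=\OPT\}$. Put $R=\OPT/\min_jc_j\ge1$. On $\cK$ we have
$0\le a_i\cdot x\le R$, so $g_i(x)=1-a_i\cdot x$ allows the width $\rho=R$.

\begin{corollary}
Let $\alpha,\beta,\delta\in(0,1)$, $0<\epsilon\le8\ln(1/\delta)$, $M\ge2$, and
$T=\lceil36R^2\ln M/\alpha^2\rceil$. There is an $(\epsilon,\delta)$-constraint
private algorithm, running in time polynomial in $M$, $d$ and $T$, that returns
$\bar x\in\cK$. On a feasible instance, with probability at least $1-\beta$, the
number of people with $a_i\cdot\bar x<1-\alpha$ is
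\[
  O\!\left(\frac{R^2\sqrt{\ln M\,\ln(1/\delta)}\;\ln(dT/\beta)}
               {\alpha^2\epsilon}\right).
\]
\end{corollary}

\begin{proof}
Take $\epsilon'$ from Theorem~\ref{thm:priv} and
$s=\lceil12R\ln(dT/\beta)/(\alpha\epsilon')\rceil$. The displayed expression bounds
$s-1$. If $s>M$, return a fixed point of $\cK$. Otherwise, use as oracle the
exponential mechanism on the vertices $v_j=(\OPT/c_j)e_j$ of $\cK$, with scores
$Q(j)=-\sum_iy_ig_i(v_j)$. Under~\eqref{eq:close}, each score changes by at most
$R\|y-y'\|_1\le2R/s$. A linear function attains its minimum over $\cK$ at a vertex.
So by Theorem~\ref{thm:exp}, the oracle is $\epsilon'$-private at density $s$, and
except with probability $\beta/T$ its error is at most
$4R\ln(dT/\beta)/(s\epsilon')\le\alpha/3$. Apply Theorems~\ref{thm:acc}
and~\ref{thm:priv}.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:acc} uses the width only to ensure
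$|\eta g_i|\le1/2$, and to bound the average of $g_i(x^t)^2$ by $\rho^2$ for
\emph{violated} constraints. For set cover that average is at most $R$, because
$(1-z)^2\le1+(R-1)z$ on $[0,R]$ and $a_i\cdot\bar x<1$. We may therefore take
$\eta=\alpha/(6R)$ and $T=\lceil36R\ln M/\alpha^2\rceil$. This replaces $R^2$ by
$R^{3/2}$ in the corollary, an improvement first obtained in~\cite{ENNV26}.
\end{remark}

\section{Dense Multiplicative Weights Revisited}\label{sec:dense}

For completeness, we prove the same guarantees for the solver of~\cite{HRRU14}
itself. It uses no padding, so this also covers oracles that do not accept null
constraints. After substituting its losses and step size, that solver reads as
follows, for $s\le m\le M$. With $\theta=\alpha/(12\rho^2)$, round $t$ calls the
oracle on
\[
  y_i^t=\frac1s\min\{1,c_tu_i^t\},
  \qquad\text{where}\qquad
  u_i^t=\exp\Bigl(\theta\sum_{\tau<t}g_i(x^\tau)\Bigr)
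\]
and $c_t>0$ is the least number that makes $y^t$ a distribution. The output is
again the average $\bar x$ of the answers.

The role of the credit is now played by the function
\[
  h(z)=z\quad(0<z\le1),\qquad h(z)=1+\ln z\quad(z\ge1).
\]
In logarithmic coordinates this is the boosting potential of Kalai and
Kanade~\cite{KK09}. Up to scaling and an additive constant, the quantity $\Phi_t$
below is the Lagrange dual of the truncated softmax in~\cite{ENNV26}, though the
proof does not use duality.

\begin{theorem}
Theorems~\ref{thm:acc} and~\ref{thm:priv} also hold for this solver.
\end{theorem}

\begin{proof}
For accuracy, assume as before that $\alpha<\rho$ and that all oracle calls
succeed. The function $h$ is positive and concave, with $h(z)\ge1+\ln z$ and
$zh'(z)=\min\{1,z\}$. Its tangent at $z$ gives
$h(zr)\le h(z)+\min\{1,z\}(r-1)$ for $r>0$. Define
\[
  F_t(c)=\sum_ih(cu_i^t)-s\ln c,\qquad \Phi_t=\min_{c>0}F_t(c).
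\]
The minimum is attained at $c_t$, since $cF_t'(c)=\sum_i\min\{1,cu_i^t\}-s$ is
nondecreasing and vanishes there. We start from
$\Phi_1\le F_1(s/M)\le s+s\ln(M/s)$. The tangent bound, the inequality
$e^v\le1+v+v^2$ for $|v|\le1$, and the oracle's guarantee give
\[
  \Phi_{t+1}\le F_{t+1}(c_t)
  \le\Phi_t+s\sum_iy_i^t\bigl(e^{\theta g_i(x^t)}-1\bigr)
  \le\Phi_t+s\Bigl(\frac{\theta\alpha}3+\theta^2\rho^2\Bigr)
  =\Phi_t+\frac5{12}s\theta\alpha .
\]
As $\ln(M/s)\le\theta\alpha T/3$, it follows that
$\Phi_{T+1}\le s+\frac34s\theta\alpha T$. Suppose $s$ constraints had
$g_i(\bar x)>\alpha$. Keeping only their terms and using $h(z)\ge1+\ln z$ would
give $F_{T+1}(c)>s+s\theta\alpha T$ for every $c$, a contradiction.

For privacy, fix the earlier answers and add a constraint. This cannot increase
$c_t$, so no old coordinate of $y^t$ increases. Their total decrease equals the new
coordinate, which is at most $1/s$. Hence~\eqref{eq:close} holds, and we conclude
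as in Theorem~\ref{thm:priv}.
\end{proof}

\section{Discussion}

A Bregman projection holds the total clipped weight at exactly $s$, but privacy
needs only a lower bound on this total. Null constraints supply one, at the price
of letting the total credit grow by $s\kappa$ per round. Any $s$ violated
constraints would earn more than this allows. The projection also appears in
private boosting~\cite{BCS20} and in analyst private query release~\cite{HRU13},
and it would be interesting to see whether padding can replace it there.

\end{document}
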